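\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{Motivic dimension, one pencil at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The motivic dimension $\mu(X)$ of a complex variety, introduced by Arapura
\cite{arapura}, records how large a subvariety is needed to support the
homology of $X$. His main estimate \cite[thm 2.1]{arapura} says that
$$\mu(X)\le \max_{s\in S(\C)}\mu(X_s)+\dim S$$
for every smooth projective morphism $X\to S$. The purpose of this note is
to give a simpler proof.

The original argument spreads out subvarieties of a very general fibre by
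means of relative Hilbert schemes and Baire's theorem. It passes from the
fibres to $X$ using the bound on the homotopy dimension of affine varieties
and two theorems of Deligne: semisimplicity of monodromy and degeneration
of the Leray spectral sequence. We need none of these, thanks to two
observations. First, if the fibres are allowed to be open, then the
estimate can be iterated, and it suffices to treat $S=\A^1$. There the
topology is described by the Wang sequence. Second, any variety is defined
over a subfield $k\subset\C$ with $\trdeg_k\C=1$. To spread out a
subvariety of a fibre we just take its $k$-Zariski closure, which raises
the dimension by at most one. The proof occupies the first two sections.
The third, which is not needed for Arapura's theorem, shows that the same
method gives the estimate for all morphisms.

The plan of spreading out, splitting a map of local systems, and adding
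back the remaining fibres is taken from \cite{arapura}. Splitting by an
orthogonal complement is a classical device, cf.\ \cite[\S 4.2]{deligne},
and so are induction by pencils and spreading out over a subfield; for the
last see \cite[\S 2]{saito}. Our choice of $k$ is close in spirit to the
identification of a very general fibre with the geometric generic fibre in
\cite[lemma 2.1]{vial}, which is attributed there to Totaro. Among later
papers, Kang \cite{kang} studies a refinement of $\mu$, Vial \cite{vial}
proves partial analogues of the estimate for Chow groups, and Arapura
\cite{arapura2} returns to fourfolds fibred by surfaces with $p_g=0$. The
last two again use relative Hilbert schemes.

Varieties are reduced separated schemes of finite type over $\C$, possibly
reducible, and $\dim\emptyset=-\infty$. We write $H_i(X)=H^i_c(X,\Q)^*$ for
Borel--Moore homology. Its weights are at least $-i$, and we set
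$$P_i(X)=W_{-i}H_i(X).$$
This is all of $H_i(X)$ when $X$ is smooth and projective. By definition,
$\mu(X)$ is the least $n\ge 0$ such that, for all $i$, each class in
$P_i(X)$ comes from $P_i(Y)$ for some Zariski closed $Y\subset X$ with
$2\dim Y\le i+n$. Subscripts, as in $X_t$ and $X_U$, denote preimages of
subsets of the base.

\section{Elementary Reductions}

We use two standard facts from mixed Hodge theory, neither of which
concerns families. For $Y\subset X$ closed, the sequence
\begin{equation}\label{eq:loc}
P_i(Y)\to P_i(X)\to P_i(X-Y)\to 0
\end{equation}
is exact. It results from applying the exact functor $W_{-i}$ to the
localization sequence \cite[2.3.5, 8.3.9]{deligne}, since
$W_{-i}H_{i-1}(Y)=0$. For a morphism $g:B\to A$ of smooth projective
varieties, the sequence
\begin{equation}\label{eq:gysin}
H_i(B)\xrightarrow{g_*} H_i(A)\to P_i(A-g(B))\to 0
\end{equation}
is exact, in the middle by \cite[cor.\ 8.2.8]{deligne} and on the right by
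\eqref{eq:loc}.

Let us say that a closed set $Y\subset X$ {\em carries} $P_i(X)$ if
$$P_i(X-Y)=0.$$
By \eqref{eq:loc}, this means that $P_i(Y)\to P_i(X)$ is onto, and the
property persists when $Y$ is enlarged. Since $P_i(X)$ is finite
dimensional, $\mu(X)\le n$ holds exactly when each $P_i(X)$ is carried by
a closed set $Y$ with $2\dim Y\le i+n$. In these terms
\cite[prop.\ 1.1(b)]{arapura} becomes immediate.

\begin{lemma}\label{lemma:glue}
Let $Z\subset X$ be closed. If $Y'$ carries $P_i(Z)$ and $Y''$ carries
$P_i(X-Z)$, then $Y=Y'\cup\overline{Y''}$ carries $P_i(X)$. In particular,
$\mu(X)\le\max(\mu(Z),\mu(X-Z))$.
\end{lemma}

\begin{proof}
The outer terms of the exact sequence
$$P_i(Z-Y)\to P_i(X-Y)\to P_i(X-Z-Y)$$
are zero.
\end{proof}

\section{Estimates for Pencils and Fibrations}

The following statement contains Arapura's theorem. As in \cite{arapura},
the base is an arbitrary variety.

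\begin{thm}\label{thm:main}
If $f:X\to S$ is a smooth quasiprojective morphism and $\mu(X_s)\le m$ for
all $s\in S(\C)$, then $\mu(X)\le m+\dim S$.
\end{thm}

We start with the topology of a pencil, then treat the case $S=\A^1$, and
finally deduce the theorem.

\begin{lemma}\label{lemma:wang}
Let $U\subset\A^1$ be Zariski open, let $t\in U$, and let $g:B\to A$ be a
morphism between smooth projective $U$-schemes. If $H_q(B_t)\to H_q(A_t)$
is onto for $q=i-1$ and $q=i-2$, then $H_i(B)\to H_i(A)$ is onto.
\end{lemma}

\begin{proof}
We prove the dual statement. By Ehresmann's theorem, the $q$th cohomology
groups of the fibres form local systems $R^q_A$ and $R^q_B$ on $U$. By
hypothesis, $g^*:R^q_A\to R^q_B$ is injective for $q=i-1,i-2$.

These two injections split. Indeed, a relatively ample class $\omega$ on
$B$ polarizes $H^q(B_t)$, through the Hodge--Riemann forms on the Lefschetz
summands for each component of $B_t$ \cite[\S 6.3.2, \S 7.1.2]{voisin}.
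This polarization is built from $\omega$, cup product and integration, so
it is monodromy invariant. By positivity, it is nondegenerate on the sub
Hodge structure $g^*H^q(A_t)$. The orthogonal of this subspace is therefore
a monodromy invariant complement.

As $U$ is a connected noncompact surface, a local system on it has
compactly supported cohomology only in degrees $1$ and $2$. So the Leray
spectral sequence of $A\to U$ has just two adjacent columns, and amounts to
the Wang sequence
\begin{equation}\label{eq:wang}
0\to H^2_c(U,R^{i-2}_A)\to H^i_c(A)\to H^1_c(U,R^{i-1}_A)\to 0.
\end{equation}
Pullback by $g$ maps this to the same sequence for $B$. It is injective on
the outer terms because of the splittings, hence also on the middle term.
\end{proof}

\begin{prop}\label{prop:pencil}
Let $X$ be quasiprojective and let $h:X\to\A^1$ be smooth. If
$\mu(X_c)\le m$ for all $c\in\C$, then $\mu(X)\le m+1$.
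\end{prop}

\begin{proof}
Take a finitely generated field $k_0$ over which $X\subset\PP^N$ and $h$
are defined. Delete one element $t$ from a transcendence basis of $\C$ over
$k_0$, and let $k\subset\C$ be the algebraic closure of the field generated
over $k_0$ by the others. Then $t\notin k$ and $\trdeg_k\C=1$. Every closed
set $T\subset X$ lies in a closed set $Y$ defined over $k$ with
\begin{equation}\label{eq:dim}
\dim Y\le\dim T+1.
\end{equation}
To see this, we may assume that $T$ is irreducible. The closure of its
image in the $k$-model of $X$ then has function field contained in $\C(T)$,
and $\trdeg_k\C(T)=\dim T+1$.

Fix $i$. Since $\mu(X_t)\le m$, some closed $T\subset X_t$ with
$2\dim T\le i-1+m$ carries both $P_{i-1}(X_t)$ and $P_{i-2}(X_t)$. Choose
$Y\supset T$ as in \eqref{eq:dim} and put $V=X-Y$. Then
$2\dim Y\le i+m+1$, and
\begin{equation}\label{eq:van}
P_{i-1}(V_t)=P_{i-2}(V_t)=0.
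\end{equation}

We claim that $P_i(V_U)=0$ for some nonempty Zariski open $U\subset\A^1$.
Resolution of singularities over $k$ gives a smooth projective
compactification $A$ of $V$ on which $h$ extends to a morphism to $\PP^1$,
and a morphism $g:B\to A$ with $B$ smooth projective and $g(B)=A-V$. By
generic smoothness over $k$, both $A$ and $B$ are smooth over the
complement $U\subset\A^1$ of a finite subset of $k$. In particular
$t\in U$. By \eqref{eq:gysin} and \eqref{eq:van}, $H_q(B_t)\to H_q(A_t)$ is
onto for $q=i-1,i-2$. Lemma~\ref{lemma:wang} shows that every class in
$H_i(A_U)$ comes from $B_U$, and so restricts to zero on $V_U$. But
$P_i(A_U)\to P_i(V_U)$ is onto by \eqref{eq:loc}, and the claim follows.

Thus $Y_U$ carries $P_i(X_U)$. The complement $X-X_U$ is a finite disjoint
union of fibres, so $P_i(X-X_U)$ is carried by some $Y'$ with
$2\dim Y'\le i+m$. By lemma~\ref{lemma:glue}, $Y\cup Y'$ carries $P_i(X)$.
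\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
We use induction on $d=\dim S$. When $d=0$, $X$ is a finite disjoint union
of fibres and there is nothing to prove. When $d>0$, there is an affine
open $S'\subset S$ with $\dim(S-S')<d$ which has a smooth morphism
$u:S'\to\A^1$: take a local coordinate near one smooth point on each
$d$-dimensional component. The induction hypothesis, applied over the
fibres of $u$, shows that all fibres of $u\circ f:X_{S'}\to\A^1$ have
$\mu\le m+d-1$. Hence $\mu(X_{S'})\le m+d$ by
proposition~\ref{prop:pencil}. The same bound holds over $S-S'$ by
induction, and lemma~\ref{lemma:glue} finishes the proof.
\end{proof}

\section{Singular Fibres}

Smoothness served only to provide the presentation \eqref{eq:gysin}.
Singular varieties have a similar presentation, so the hypotheses on $f$
can be dropped altogether. The fact we need is the following. Suppose that
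$M$ is a proper variety, and that $A\to M$ and $(p_1,p_2):C\to A\times_MA$
are surjections from smooth projective varieties. Then
\begin{equation}\label{eq:descent}
H_q(C)\xrightarrow{p_{1*}-p_{2*}}H_q(A)\to P_q(M)\to 0
\end{equation}
is exact. This is dual to Deligne's description of $Gr^W_qH^q(M)$ by the
first two terms of a proper hypercovering \cite[8.1.20, 8.2.5]{deligne}.

\begin{thm}
For every morphism of varieties $f:X\to S$,
$$\mu(X)\le \max_{s\in S(\C)}\mu(X_s)+\dim S.$$
\end{thm}

\begin{proof}
The induction above applies once proposition~\ref{prop:pencil} is known for
an arbitrary $h:X\to\A^1$. In the proof of that proposition, only the
deduction of $P_i(V_U)=0$ from \eqref{eq:van} has to be changed.

Working over $k$, embed $V$ as an open subset of a variety $M$ proper over
$\PP^1$, by Nagata's theorem. Chow's lemma and resolution of singularities
give smooth projective varieties $A,B,C$ and surjections
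$$\pi:A\to M,\qquad g:B\to\pi^{-1}(M-V),\qquad (p_1,p_2):C\to A\times_MA.$$
By \eqref{eq:loc}, and \eqref{eq:descent} for $M$ and $M-V$, the cokernel of
$$\partial=(g_*,\;p_{1*}-p_{2*}):H_q(B\amalg C)\to H_q(A)$$
is $P_q(V)$. As before, $A$, $B$ and $C$ are smooth over a Zariski open
$U\subset\A^1$ containing $t$. The three maps remain surjective on the
fibres over $t$, so these fibres present $P_q(V_t)$ in the same way. By
\eqref{eq:van}, $\partial$ is onto on these fibres for $q=i-1,i-2$.

The proof of lemma~\ref{lemma:wang} applies to $\partial$, because a
difference of pullbacks still respects monodromy, Hodge structures and the
sequence \eqref{eq:wang}. Hence $\partial:H_i(B_U\amalg C_U)\to H_i(A_U)$
is onto, and the composite $H_i(A_U)\to H_i(M_U)\to H_i(V_U)$ is zero. The
map $H_i(A)\to H_i(V_U)$ factors through this composite, and its image is
$P_i(V_U)$ by \eqref{eq:descent} and \eqref{eq:loc}. Therefore
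$P_i(V_U)=0$.
\end{proof}

\end{document}
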